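\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\I{{\mathcal I}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\D{{\mathcal D}}
\def\N{{\mathcal N}}
\def\Q{{\mathcal Q}}
\def\Ss{{\mathcal S}}
\def\Hs{{\mathcal H}}
\def\Ok{{\mathcal O}}
\def\PM{{\mathcal{PM}}}
\def\CH{{\mathcal{CH}}}
\def\Homs{{\mathcal Hom}}
\def\Exts{{\mathcal Ext}}
\def\pp{{\mathfrak p}}
\def\w{\wedge}
\def\dbar{\bar\partial}
\def\1{{\bf 1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title{Coleff-Herrera currents and duality on singular spaces}
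\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be an arbitrary coherent sheaf on a reduced complex space $X$ of pure dimension. We show that the Coleff-Herrera currents with poles on $X$ form a stalkwise injective complex, which represents all the $\Exts$ sheaves of $\F$ and gives a perfect pairing with $\F$. This extends Andersson's duality theorem, in which $X$ is smooth, $\F$ is pure, and the pairing is non-degenerate. When $X$ is Stein we find the exact number of global Coleff-Herrera currents required to describe a coherent submodule. The proofs rest on a formula of Weierstrass type for pseudomeromorphic currents. It implies that a current on a subvariety is pseudomeromorphic as soon as its direct image in the ambient manifold is, which answers a question of Andersson and L\"ark\"ang.
\end{abstract}

\maketitle

\section{Introduction}

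On the curve $X=\{zw=0\}$, a holomorphic germ $\phi$ at the origin is divisible by $z+w$ exactly when
$$
\phi(0)=0,\qquad \frac{\partial\phi}{\partial z}(0)=\frac{\partial\phi}{\partial w}(0).
$$
The two conditions amount to $\mu\phi=0$, where $\mu$ is the residue current $\dbar(dz/z^2)$ on one branch minus $\dbar(dw/w^2)$ on the other. This current is built from meromorphic forms on $X$ itself, and it sits at the singular point. We shall see that such intrinsic currents give a complete duality theory for coherent sheaves on singular spaces.

On a manifold, the Coleff-Herrera product \cite{CH} of a complete intersection has the corresponding ideal as its annihilator, \cite{DS}, \cite{P}. Andersson, \cite[Theorem~1.2]{A1}, extended this duality principle as follows. If $\F$ is a coherent sheaf of codimension $p>0$ on a manifold, with support $Z$, there is an intrinsic pairing
\begin{equation}\label{old}
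\Exts^p(\F,\Ok)\times\F\to\CH_Z
\end{equation}
into the Coleff-Herrera currents on $Z$, and it is non-degenerate if $\F$ is pure. L\"ark\"ang, \cite[Theorems~1.1--1.3]{L2}, obtained such pairings for the graded pieces of the dimension filtration of any $\F$, still on a manifold. He also showed that \eqref{old} identifies a pure $\F$ with the dual of $\Exts^p(\F,\Ok)$ if and only if $\F$ satisfies Serre's condition $S_2$. On a singular variety, residue currents with a prescribed annihilator ideal were constructed in \cite{L1}.

\smallskip

Let $X$ be a reduced complex space of pure dimension $n$, and let $\PM=\PM^X$ be its sheaf of pseudomeromorphic currents, \cite{AW2}, \cite{AS}. We index by dimension: $\PM_j$ consists of the currents of bidegree $(n,n-j)$, which act on test forms of bidegree $(0,j)$. For a germ $\mu$, let $\dim\mu$ be the dimension of the smallest germ of a variety that contains its support, with $\dim 0=-\infty$. Put
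\begin{equation}\label{defK}
\K_j=\{\mu\in\PM_j;\ \dim\mu\le j,\ \dim\dbar\mu\le j-1\}.
\end{equation}
Then $(\K_\bullet,\dbar)$ is a complex of $\Ok$-modules. The sheaf $\CH_j$ of $\dbar$-closed currents in $\K_j$ consists of the Coleff-Herrera currents on $j$-dimensional subvarieties of $X$, and $\K_j$ is obtained by allowing poles, see Section~\ref{prel}. The subvarieties may be contained in $X_{sing}$. If $\F=\Ok(E_0)/\I$, then $\Homs(\F,\K_j)$ consists of the $E_0^*$-valued currents in $\K_j$ that annihilate $\I$. Here is our main result.

\begin{thm}\label{main}
Let $\F$ be any coherent sheaf on $X$.

\smallskip\noindent
(i) The stalks of $\K_j$ and $\PM_j$ are injective $\Ok_{X,x}$-modules. For each local embedding of $X$ in a manifold $Y$ of dimension $N$, and each $j$, there are natural isomorphisms
\begin{equation}\label{isos}
\Exts^{N-j}_{\Ok_Y}(\F,\Omega_Y^N)\simeq\Hs_j(\Homs(\F,\K_\bullet))\simeq\Hs_j(\Homs(\F,\PM_\bullet)),
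\end{equation}
the second one being induced by inclusion.

\smallskip\noindent
(ii) The pairing
$$
\Homs(\F,\K_\bullet)\times\F\to\K_\bullet,\qquad(\mu,\phi)\mapsto\mu\phi,
$$
is perfect. That is, each $\Ok$-linear morphism of complexes $\Homs(\F,\K_\bullet)\to\K_\bullet$ over an open set $U$ is given by $\mu\mapsto\mu\phi$ for a unique $\phi\in\F(U)$. The same holds for each stalk.
\end{thm}

We write $\D_j\F$ for the coherent sheaf in the middle of \eqref{isos}. Notice that every germ in every one of the $\Exts$ sheaves is represented by a Coleff-Herrera current on $X$. In top degree we get the singular version of \eqref{old}.

\begin{cor}\label{top}
If $\dim\F\le d$, then $\D_d\F=\Homs(\F,\CH_d)$. Under the pairing
$$
\D_d\F\times\F\to\CH_d,
$$
a germ $\phi$ is annihilated by all of $\D_d\F$ if and only if $\dim\supp\phi<d$. Thus, for $\F\neq0$, the pairing is non-degenerate if and only if $\F$ has pure dimension $d$.
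\end{cor}

\begin{remark}
Let $R$ be the residue current of \cite{AW1} associated with a Hermitian resolution $\Ok(E_\bullet)$ of $\F$ on $Y$, where $\F$ has positive codimension in $Y$. By \cite[Theorem~7.1]{A1}, the composed mapping in \eqref{isos} is induced, up to sign, by $\xi\mapsto\xi R_{N-j}$. For smooth $X$, Corollary~\ref{top} therefore gives back \eqref{old}, twisted by the canonical bundle.
\end{remark}

\begin{ex}
Let $X$ be the union of two planes in $\C^4$ that meet only at $0$, and let $\F=\Ok_X$, which is not $S_2$. Then $\CH_2$ consists of pairs of holomorphic $2$-forms, one on each plane, so any pair $(\phi_1,\phi_2)$ of holomorphic functions acts on it. However, the point mass at $0$ is an iterated residue of a meromorphic form on either plane. The action can therefore extend to the complex $\K_\bullet$ only if $\phi_1(0)=\phi_2(0)$, in accordance with Theorem~\ref{main}~(ii).
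\end{ex}

In \cite[Corollary~1.3]{A1} a pure submodule is described locally by one Coleff-Herrera current for each generator of $\Exts^p(\F,\Ok)$. We can give the optimal number, globally and without purity. For an irreducible subvariety $V\subset X$, let $t_V$ be the generic rank of the coherent $\Ok_V$-module
$$
\Ss_V=\{\phi\in\F;\ \I_V\phi=0\}.
$$

\begin{thm}\label{count}
Let $\F$ be a coherent sheaf on the Stein space $X$, and let $\nu_0,\ldots,\nu_n$ be nonnegative integers. There are global sections $\mu_{j\ell}$ of $\Homs(\F,\CH_j)$, $0\le j\le n$, $1\le\ell\le\nu_j$, such that
\begin{equation}\label{kernel}
\bigcap_{j,\ell}\Ker\mu_{j\ell}=0
\end{equation}
if and only if $\nu_j\ge t_V$ for all $j$ and all irreducible $V$ of dimension $j$.
\end{thm}

For $\F=\Ok(E_0)/\I$, \eqref{kernel} means that $\I=\cap\ann\mu_{j\ell}$. In particular, a pure submodule is the annihilator of one single Coleff-Herrera current exactly when all $t_V\le1$. Algebraically, $t_V$ is a zeroth Bass number, \cite{Bass}, and the $V$ with $t_V>0$ are the varieties in Siu's global primary decomposition, \cite{Siu}. The analogous minimal number of Noetherian operators, in the algebraic setting, was found in \cite{CS}.

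\smallskip

The proof of the isomorphisms in \cite[Theorem~7.1]{A1} uses Malgrange's theorem that the sheaf of all currents on a manifold is stalkwise injective. This tool is not available on a singular space.

\begin{ex}
On $X=\{zw=0\}$, let $\tau$ be the current $\xi\mapsto(\partial\xi/\partial\bar w)(0)$. Since $w\tau=0$, there is a homomorphism on the ideal $(z)\subset\Ok_{X,0}$ that maps $z$ to $\tau$. An extension to $\Ok_{X,0}$ would give a current $\nu$ on $X$ with $z\nu=\tau$. This is impossible, since $z\bar w=0$ on $X$ whereas $\bar w\tau\ne0$.
\end{ex}

To get around this we must recognize, among the pseudomeromorphic currents in an ambient manifold, those that come from $\PM^X$.

\begin{thm}\label{conv}
(i) Let $i\colon X\to Y$ be an embedding in a manifold. A current $\tau$ on $X$ is pseudomeromorphic if and only if $i_*\tau$ is. Moreover, $i_*$ gives isomorphisms
\begin{equation}\label{emb}
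\PM^X_\bullet\simeq\Homs_{\Ok_Y}(\Ok_X,\PM^Y_\bullet),\qquad
\K^X_\bullet\simeq\Homs_{\Ok_Y}(\Ok_X,\K^Y_\bullet).
\end{equation}

\noindent
(ii) If $f\colon X\to X'$ is a proper holomorphic mapping of reduced pure-dimensional spaces, then $f_*$ maps $\PM^X$ into $\PM^{X'}$. If $f$ is finite, then $\mu\mapsto(a\mapsto f_*(a\mu))$ is an isomorphism
$$
f_*\PM^X_\bullet\simeq\Homs_{\Ok_{X'}}(f_*\Ok_X,\PM^{X'}_\bullet).
$$
\end{thm}

Andersson, \cite{A2}, proved the first statement in (i) under the extra assumption that $i_*\tau$ has no mass on $X_{sing}$. Whether it holds in general was left open by Andersson and L\"ark\"ang, \cite[Remark~2.8]{AL}. The first statement in (ii) was known when $X'$ is smooth, \cite[Corollary~2.16]{AW3}.

Since the sheaves $\PM_j$ are fine, we also get a global duality. For locally free $\F$, a realization of Serre duality by currents on $X$ was given in \cite{RSW}.

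\begin{cor}\label{serre}
If $X$ is compact and $\F$ is any coherent sheaf, then the dual of $H^j(X,\F)$ is isomorphic to $H_j\big(\Gamma(X,\Homs(\F,\PM_\bullet))\big)$.
\end{cor}

The homological framework for these results is classical. Abstract dualizing complexes on complex spaces, and the corresponding global duality, are due to Ramis and Ruget, \cite{RR}. The step from (i) to (ii) in Theorem~\ref{main} follows Grothendieck's biduality argument, \cite[Chapter~V]{Ha}. When $X$ is smooth, $\K_\bullet$ is the Cousin complex written in terms of the locally residual currents of \cite{DS}, cf.\ \cite{Bj} and \cite{Fa}, and the statements about $\PM$ in Theorem~\ref{main}~(i) are due to Andersson and Wulcan, \cite{AW4}. Our contribution is to show that the whole theory is carried by intrinsic residue currents when $X$ is singular, together with the sharp global count. The new analytic ingredient is Lemma~\ref{key}. It also gives a short proof of the injectivity theorem in \cite{AW4}.

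Section~\ref{prel} lists the facts about currents that we use. Section~\ref{finite} contains the Weierstrass formula and the proof of Theorem~\ref{conv}. Theorems~\ref{main} and~\ref{count} and Corollary~\ref{top} are proved in Section~\ref{proofs}, and Corollary~\ref{serre} in Section~\ref{compact}. In Section~\ref{nonred} we extend the duality to spaces that are neither reduced nor pure-dimensional.

\section{Some facts from residue theory}\label{prel}

If $i\colon X\to Y$ is a local embedding, the currents $\tau$ on $X$ correspond, via $i_*$, to the currents on $Y$ that vanish on all test forms whose pullback to $X_{reg}$ is zero. On a manifold, a current is pseudomeromorphic if locally it is a finite sum of direct images, under holomorphic mappings, of currents
$$
\frac{\alpha}{s_1^{m_1}\cdots s_k^{m_k}}\w\dbar\frac1{s_{k+1}^{m_{k+1}}}\w\cdots\w\dbar\frac1{s_r^{m_r}},
$$
where $s$ are coordinates and $\alpha$ is a test form. On $X$ one takes the direct images of such currents from a resolution of singularities; see \cite[Theorem~2.15]{AW3}. The sheaf $\PM$ is preserved by $\dbar$ and by products with smooth forms.

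Fix a smooth function $\chi$ on $[0,\infty)$ that is $0$ near $0$ and $1$ on $[1,\infty)$. We use the following known results, where $\mu\in\PM$.

\smallskip\noindent
(P1) If $h$ is a holomorphic tuple with zero set $V$, then
$$
\1_{X\setminus V}\mu=\lim_{\epsilon\to0}\chi(|h|^2/\epsilon)\mu
$$
is in $\PM$ and depends only on $V$. The current $\1_V\mu=\mu-\1_{X\setminus V}\mu$ has support on $V$, and $\1_V\1_W=\1_{V\cap W}$. If $h$ is a single function, then $\frac1h\mu=\lim\chi(|h|^2/\epsilon)\mu/h$ is in $\PM$, and $\1_V(\frac1h\mu)=0$. See \cite[Section~2.2]{AW3}.

\smallskip\noindent
(P2) If $\mu$ has support on the variety $V$ and the holomorphic function $h$ vanishes on $V$, then $\bar h\mu=0$ and $d\bar h\w\mu=0$. If $\mu\in\PM_j$ and $\dim\mu<j$, then $\mu=0$; this is the {\it dimension principle}. See \cite[Proposition~2.4]{AW3}.

\smallskip\noindent
(P3) Tensor products of pseudomeromorphic currents are pseudomeromorphic. So is $f_*\mu$, if $f$ is a holomorphic mapping into a manifold that is proper on $\supp\mu$. See \cite[Lemma~2.12 and Corollary~2.16]{AW3}.

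\smallskip\noindent
(P4) On a manifold, if $\mu=\sum'\mu_I\w dz_I$ with $\mu_I$ of bidegree $(0,*)$, then each $\mu_I$ is in $\PM$, \cite[Theorem~3.5]{AW3}.

\smallskip\noindent
(P5) On a manifold of dimension $N$, the complex $\PM_N\to\cdots\to\PM_0$ is a fine resolution of $\Omega^N$. See \cite{AS}, \cite{AW4}, and (P4).

\smallskip\noindent
(P6) If $\tau\in\PM^X$, then $i_*\tau\in\PM^Y$. If $\tau$ is a current on $X$ such that $i_*\tau\in\PM^Y$ and $\1_{X_{sing}}i_*\tau=0$, then $\tau\in\PM^X$. See \cite[Theorem~1.1]{A2}.

\smallskip

A germ of a current has finite order, so it is annihilated by some power of any holomorphic function that vanishes on its support. Hence
\begin{equation}\label{dim}
\dim\mu=\dim\Ok_x/\ann\mu.
\end{equation}
If $\mu\in\K_j$, we can thus find $h\in\ann\dbar\mu$ that does not vanish identically on any $j$-dimensional component of the zero set of $\ann\mu$. Then $h\mu\in\CH_j$, and $\mu=\frac1h(h\mu)$ by the dimension principle. In this sense $\mu$ is a Coleff-Herrera current with poles.

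For a module $M$ and an ideal or a function $J$, we write $M[J]$ for the submodule of elements annihilated by $J$. Recall that $\Homs(\F,\cdot)$ and $\Exts^k(\F,\cdot)$ commute with taking stalks when $\F$ is coherent.

\section{Currents and finite projections}\label{finite}

In this section $\Ok_N$, $\PM_j^N$ and $\K_j^N$ denote stalks at $0\in\C^N$. Direct images preserve the index $j$ and commute with $\dbar$.

\subsection{A Weierstrass formula}

Let $(z,w)\in\C^{N-1}\times\C$ and $q(z,w)=z$. Let $P$ be a Weierstrass polynomial in $w$ of degree $m\ge1$. Then $A=\Ok_N/(P)$ is a free $\Ok_{N-1}$-module with basis $1,\ldots,w^{m-1}$. We work in small polydiscs $U\times\Delta$ such that the zeros of $P$ over $\overline U$ stay away from $\partial\Delta$. For $a\in A$ put
$$
\Res(a)=\frac1{2\pi i}\int_{\partial\Delta}\frac{a\,dw}{P}\in\Ok_{N-1}.
$$
Since $\Res(w^k)$ is $0$ for $k<m-1$ and $1$ for $k=m-1$, the matrix $(\Res(w^{k+\ell}))_{0\le k,\ell<m}$ has determinant $\pm1$. Thus there are $b_\ell\in\Ok_{N-1}[w]$ with $\Res(w^kb_\ell)=\delta_{k\ell}$ for $0\le k,\ell<m$.

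If $P\mu=0$, then $q$ is proper on the support of $\mu$, and by (P3) we can define
$$
T\colon\PM^N_j[P]\to\Hom_{\Ok_{N-1}}(A,\PM_j^{N-1}),\qquad T\mu(a)=q_*(a\mu).
$$
This mapping is $A$-linear and commutes with $\dbar$. For a current $\nu$ in $\C^{N-1}$ we write $q^*\nu=\nu\otimes1$.

\begin{lma}\label{key}
The mapping $T$ is an isomorphism, and it maps $\K^N_j[P]$ onto $\Hom_{\Ok_{N-1}}(A,\K_j^{N-1})$. Each $\mu\in\PM^N_j[P]$ is recovered from its moments $\nu_\ell=q_*(w^\ell\mu)$ by
\begin{equation}\label{inv}
\mu=\dbar\Big(\frac1P\gamma\Big)-\frac1P\dbar\gamma,\qquad
\gamma=\frac1{2\pi i}\sum_{\ell<m}b_\ell\,dw\w q^*\nu_\ell.
\end{equation}
\end{lma}

For $P=w^m$ this is the expansion along a smooth hypersurface in \cite[Proposition~4.1]{AW4}, and the Taylor argument below is taken from there. The point of the lemma is that $\mu$ may have mass on the ramification locus.

\begin{proof}
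We begin with the injectivity. Assume that $P\mu=0$ in $U\times\Delta$ and that $q_*(w^\ell\mu)=0$ in $U$ for $\ell<m$. Division by $P$ shows that
\begin{equation}\label{moments}
q_*(a\mu)=0\ \text{ in } U'\quad\text{for all open } U'\subset U\text{ and } a\in\Ok(U')[w].
\end{equation}
Let $S$ be the smallest analytic subset of $U$ that contains $q(\supp\mu)$, and assume that $S\neq\emptyset$. For each $r$, the set where $P(z,\cdot)$ has at most $r$ distinct roots is analytic. Hence there is a nowhere dense analytic subset $S_1\subset S$ such that the number of distinct roots is locally constant on $S\setminus S_1$.

Take $z_0\in S\setminus S_1$ and surround the distinct roots of $P(z_0,\cdot)$ by small disjoint discs. For $z$ in a neighborhood $U'\subset U$ of $z_0$, let $\psi_k(z)$ be the mean value of the roots of $P(z,\cdot)$ in the $k$th disc, counted with multiplicity. The $\psi_k$ are holomorphic and have disjoint graphs. If $U'$ is small and $z\in S\cap U'$, each disc contains only one distinct root, which is then $\psi_k(z)$. Over $U'$ we therefore have $\mu=\sum\mu_k$, where $\mu_k$ is pseudomeromorphic with support on the graph of $\psi_k$. After shrinking $U'$, there is $M$ such that $(w-\psi_k)^M\mu_k=0$ for all $k$. By the Chinese remainder theorem there are $e_k\in\Ok(U')[w]$ with $e_k\mu=\mu_k$.

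Fix $k$ and use $(z,t)$, $t=w-\psi_k(z)$, as coordinates. By \eqref{moments}, $q_*(t^s\mu_k)=0$ for all $s\geq0$. By Taylor's formula, a test form $\xi$ of bidegree $(0,j)$ can be written
$$
\xi=\sum_{s<M}t^sq^*\xi_s+t^M\eta_1+\bar t\eta_2+d\bar t\w\eta_3
$$
near $\{t=0\}$, where $\xi_s$ are test forms in $U'$ and $\eta_1,\eta_2,\eta_3$ are smooth. The last three terms annihilate $\mu_k$, by the choice of $M$ and (P2). Thus $\mu_k.\xi=\sum q_*(t^s\mu_k).\xi_s=0$. It follows that $q(\supp\mu)\subset S_1$, which contradicts the choice of $S$. Hence $\mu=0$, and $T$ is injective for every Weierstrass polynomial.

\smallskip

Next we claim that
\begin{equation}\label{nomass}
\1_{\{P=0\}}(dw\w q^*\nu)=0,\qquad\nu\in\PM^{N-1}_j.
\end{equation}
Let $\sigma\in\PM^N_{j+1}$ be the left hand side, and put $\chi_\epsilon=\chi(|P|^2/\epsilon)$, so that $\sigma=\lim(1-\chi_\epsilon)dw\w q^*\nu$. If $\xi$ is a $(0,j+1)$-form in $\C^{N-1}$, then $\nu\w\xi=0$ for degree reasons, and so $\sigma\w q^*\xi=0$. Thus all moments of $\sigma$ vanish. Since $\sigma$ is annihilated by a power of $P$, the injectivity for that power gives \eqref{nomass}.

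Now take arbitrary $\nu_0,\ldots,\nu_{m-1}\in\PM_j^{N-1}$ and define $\gamma$ and $\mu$ by \eqref{inv}. They are pseudomeromorphic by (P1) and (P3). By \eqref{nomass}, applied to $\nu_\ell$ and $\dbar\nu_\ell$, we have $P(\frac1P\gamma)=\gamma$ and $P(\frac1P\dbar\gamma)=\dbar\gamma$. Hence $P\mu=0$. Moreover, $\mu=\lim\dbar\chi_\epsilon\w\gamma/P$, and for small $\epsilon$ the supports of $1-\chi_\epsilon$ stay in a fixed set on which $q$ is proper. By Stokes' theorem in each fiber,
$$
q_*\Big(\frac{a}{2\pi i}\,\frac{\dbar\chi_\epsilon\w dw}{P}\Big)=\Res(a)
$$
for holomorphic $a$. Therefore $q_*(w^k\mu)=\sum_\ell\Res(w^kb_\ell)\nu_\ell=\nu_k$. This proves that $T$ is surjective and that \eqref{inv} gives its inverse.

\smallskip

Finally, since $T$ is injective, $\Ok_{N-1}\cap\ann\mu=\cap_\ell\ann\nu_\ell$. Thus $\Ok_N/\ann\mu$ is a finite extension of $\Ok_{N-1}/\cap_\ell\ann\nu_\ell$, and \eqref{dim} gives $\dim\mu=\max_\ell\dim\nu_\ell$. In the same way $\dim\dbar\mu=\max_\ell\dim\dbar\nu_\ell$. Hence $\mu\in\K_j^N$ if and only if all $\nu_\ell\in\K_j^{N-1}$.
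\end{proof}

\begin{prop}\label{proj}
Let $q\colon\C^N\to\C^d$ be the projection onto the first $d$ coordinates, and let $M$ be an $\Ok_N$-module that is finitely generated over $\Ok_d$. Then $\mu\mapsto q_*\circ\mu$ is an isomorphism of complexes
$$
\Hom_{\Ok_N}(M,\PM^N_\bullet)\simeq\Hom_{\Ok_d}(M,\PM^d_\bullet).
$$
\end{prop}

\begin{proof}
By induction we may assume that $d=N-1$. By the Cayley-Hamilton theorem and the preparation theorem, $M$ is annihilated by a Weierstrass polynomial $P$. By Lemma~\ref{key} the left hand side is
$$
\Hom_A(M,\PM^N_\bullet[P])\simeq\Hom_A\big(M,\Hom_{\Ok_d}(A,\PM^d_\bullet)\big),
$$
and evaluation at $1\in A$ identifies this with the right hand side.
\end{proof}

\subsection{Injectivity in the smooth case}

\begin{prop}\label{smooth}
Both $\K^N_\bullet$ and $\PM^N_\bullet$ are injective resolutions of the $\Ok_N$-module $\Omega^N_0$.
\end{prop}

\begin{proof}
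We prove the injectivity by induction over $N$, the case $N=0$ being trivial. Let $M$ be $\K_j^N$ or $\PM_j^N$, let $M'$ be the corresponding module in dimension $N-1$, and let $M^t$ be the torsion submodule of $M$.

Let $I\ne0$ be an ideal and $\varphi\colon I\to M^t$ a homomorphism. Choose a non-unit $f\neq0$ that annihilates $\varphi(I)$, and $0\ne g\in I$. In suitable coordinates $fg$ is a unit times a Weierstrass polynomial $P$. Then $I/fI\subset\Ok_N/fI$ are modules over $A=\Ok_N/(P)$, and $\varphi$ induces a mapping $I/fI\to M[P]$. By Lemma~\ref{key}, $M[P]\simeq\Hom_{\Ok_{N-1}}(A,M')$, which is an injective $A$-module since $M'$ is injective over $\Ok_{N-1}$. Thus $\varphi$ extends to $\Ok_N\to M[P]\subset M^t$, and $M^t$ is injective by Baer's criterion.

If $M=\K_j^N$ with $j<N$, then $M=M^t$. In the other cases $M$ is preserved by $\mu\mapsto\frac1h\mu$ for $h\neq 0$, and $\mu-h(\frac1h\mu)=\1_{\{h=0\}}\mu$ is torsion. So $M/M^t$ is torsion-free and divisible, and hence injective. It follows that $M$ is injective.

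In view of (P5) it remains to check the exactness of $\K^N_\bullet$. The closed elements of $\K^N_N$ are the holomorphic $N$-forms. Let $\mu\in\K^N_j$ be closed, $j<N$. In suitable coordinates it is annihilated by a Weierstrass polynomial $P$. Its moments are closed, so $\dbar\gamma=0$ in \eqref{inv}, and $\mu=\dbar(\frac1P\gamma)$. Since $\dim\nu_\ell\le j$ we have $\dim\frac1P\gamma\le j+1$, and thus $\frac1P\gamma\in\K^N_{j+1}$.
\end{proof}

\subsection{Currents on a subvariety}

Let $i\colon(X,0)\to(\C^N,0)$ be an embedding, and let $J^r$ be the module of germs of holomorphic $r$-forms in $\C^N$ whose pullback to $X_{reg}$ vanishes.

\begin{prop}\label{sub}
Let $\mu$ be a germ of a pseudomeromorphic current in $\C^N$ of bidegree $(N-r,N-j)$ such that $\mu\w\alpha=0$ for all $\alpha\in J^r$. Then $\mu=i_*\tau$ for some $\tau\in\PM^X$.
\end{prop}

\begin{proof}
Let $G=\Omega^r_0/J^r$. By (P4), the mapping $\mu\mapsto(\alpha\mapsto\mu\w\alpha)$ identifies the currents in the statement with the elements of $\Hom_{\Ok_N}(G,\PM_j^N)$. It commutes with $\dbar$ and with the operators $\1_V$.

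Choose coordinates such that the projection $q\colon\C^N\to\C^n$ is finite on $X$. Then $G$ is finitely generated over $\Ok_n$. It is also torsion-free over $\Ok_n$, because $X$ has pure dimension $n$, so that a nonzero element of $\Ok_n$ is nonvanishing on a dense subset of $X$. Hence there is an injective $\Ok_n$-linear mapping $(g_1,\ldots,g_s)\colon G\to\Ok_n^s$. By Proposition~\ref{smooth}, $q_*\circ\mu\colon G\to\PM^n_j$ extends to $\Ok_n^s$. That is,
$$
q_*\circ\mu=\sum_kg_k\nu_k,\qquad\nu_k\in\PM_j^n.
$$

Take $0\ne h\in\Ok_n$ that vanishes on $q(X_{sing})$. We can write
\begin{equation}\label{split}
\nu_k=\nu_k'+\dbar\nu_k'',\qquad\1_{\{h=0\}}\nu_k'=0,\quad\1_{\{h=0\}}\nu_k''=0,
\end{equation}
with $\nu'_k\in\PM^n_j$ and $\nu''_k\in\PM^n_{j+1}$; cf.\ \cite[Proposition~2.2]{AL}. Indeed, it suffices to decompose $\1_{\{h=0\}}\nu_k$. This current is annihilated by a power of $h$, and so \eqref{inv}, in suitable coordinates in $\C^n$, gives the decomposition.

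By Proposition~\ref{proj} there are $\mu'\in\Hom_{\Ok_N}(G,\PM_j^N)$ and $\mu''\in\Hom_{\Ok_N}(G,\PM_{j+1}^N)$ such that
$$
q_*\circ\mu'=\sum g_k\nu_k',\qquad q_*\circ\mu''=\sum g_k\nu_k'',
$$
and then $\mu=\mu'+\dbar\mu''$. Let $H=\{h\circ q=0\}$. By (P1) we have $q_*\circ\1_H\mu'=\1_{\{h=0\}}(q_*\circ\mu')=0$, and so $\1_H\mu'=0$, again by Proposition~\ref{proj}. Likewise $\1_H\mu''=0$.

We now regard $\mu'$ as a current that annihilates $J^r$. Let $f_1,\ldots,f_e$ generate $\I_X$ near $0$. Since $J^r$ contains $f_k\Omega_0^r$ and $df_k\w\Omega_0^{r-1}$, we have $f_k\mu'=0$ and $df_k\w\mu'=0$ near $0$; for $r=0$ the latter holds for degree reasons. By (P2) also $\bar f_k\mu'=0$ and $d\bar f_k\w\mu'=0$. Let $\xi$ be a test form whose pullback to $X_{reg}$ vanishes. Outside $X_{sing}$ it belongs locally to the ideal of smooth forms generated by the $f_k,\bar f_k,df_k,d\bar f_k$. As $X_{sing}\subset H$ and $\1_H\mu'=0$, we get
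$$
\mu'.\xi=\lim_{\epsilon\to0}\mu'.\chi(|h\circ q|^2/\epsilon)\xi=0.
$$
Thus $\mu'=i_*\tau'$ for a current $\tau'$ on $X$. Since $\1_{X_{sing}}\mu'=\1_{X_{sing}}\1_H\mu'=0$, (P6) shows that $\tau'\in\PM^X$. In the same way $\mu''=i_*\tau''$ with $\tau''\in\PM^X$, and we take $\tau=\tau'+\dbar\tau''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
If $\tau$ is a current on $X$, then each bidegree component of $i_*\tau$ annihilates the corresponding $J^r$. Since $i_*$ is injective, the first statement in (i) follows from (P6) and Proposition~\ref{sub}. The case $r=0$ of the proposition gives the first isomorphism in \eqref{emb}. The second one follows since $i_*$ preserves supports and commutes with $\dbar$.

For (ii), recall that smooth forms on reduced spaces can be pulled back under any holomorphic mapping, \cite[Lemme~1.3]{De}, so $f_*\mu$ is a current on $X'$. If $i'$ is a local embedding of $X'$ in a manifold, then $i'_*f_*\mu$ is pseudomeromorphic by (P3), and so is $f_*\mu$ by (i).

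If $f$ is finite, the stalks at $x'\in X'$ of both sides in (ii) are direct sums over $x\in f^{-1}(x')$. Embed $(X',x')$ in $(\C^d,0)$ and $(X,x)$ in $(\C^d\times\C^e,0)$ in such a way that $f$ is induced by the projection. By \eqref{emb} and Proposition~\ref{proj},
$$
\PM^X_{\bullet,x}\simeq\Hom_{\Ok_{d+e}}(\Ok_{X,x},\PM_\bullet^{d+e})\simeq\Hom_{\Ok_d}(\Ok_{X,x},\PM^d_\bullet).
$$
A homomorphism in the last module takes values in $\PM^d_\bullet[\I_{X'}]\simeq\PM^{X'}_{\bullet,x'}$, and (ii) follows.
\end{proof}

\section{Proofs of the duality theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main} (i)]
If $M$ is an injective module over a ring $B$, then $M[J]$ is injective over $B/J$. Thus the stalks of $\K_j^X$ and $\PM_j^X$ are injective, by \eqref{emb} and Proposition~\ref{smooth}. By \eqref{emb} we also have
\begin{equation}\label{ambient}
\Homs_{\Ok_X}(\F,\K^X_\bullet)=\Homs_{\Ok_Y}(\F,\K^Y_\bullet),
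\end{equation}
and similarly for $\PM$. By Proposition~\ref{smooth}, $\K^Y_\bullet\subset\PM^Y_\bullet$ are resolutions of $\Omega^N_Y$ by sheaves on which $\Exts^k_{\Ok_Y}(\F,\cdot)$ vanishes for $k>0$. Hence both compute $\Exts^\bullet_{\Ok_Y}(\F,\Omega_Y^N)$, compatibly with the inclusion.
\end{proof}

The injectivity can be used to produce closed currents, at the cost of a factor.

\begin{lma}\label{extend}
Let $S\subset M$ be finitely generated $\Ok_{X,x}$-modules, let $\pp$ be a prime ideal with $\dim\Ok_{X,x}/\pp=j$, and let $\sigma\in\Hom(S,\CH_{j,x})$. Then there is $h\notin\pp$ such that $h\sigma$ extends to an element of $\Hom(M,\CH_{j,x})$.
\end{lma}

\begin{proof}
Extend $\sigma$ to $\mu\colon M\to\K_{j,x}$. The image of $\dbar\mu$ is a finitely generated submodule of $\K_{j-1,x}$, so by \eqref{dim} it is annihilated by some $h\notin\pp$. Then $h\mu$ is the desired extension.
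\end{proof}

\begin{proof}[Proof of Corollary~\ref{top}]
By the dimension principle $\Homs(\F,\K_{d+1})=0$, and so $\D_d\F=\Homs(\F,\CH_d)$. In particular the pairing is non-degenerate in its first argument. By the same principle, $\mu\phi=0$ for all $\mu\in\D_d\F$ if $\dim\supp\phi<d$.

Otherwise $\ann\phi$ is contained in the prime ideal $\pp$ of an irreducible germ $V$ of dimension $d$. In an ambient manifold, take a holomorphic $d$-form $\alpha$ whose pullback to $V_{reg}$ is nonzero. The current $\alpha\w[V]$ is closed and pseudomeromorphic, and its annihilator is the ideal of $V$. By \eqref{emb} it belongs to $\CH_{d,x}$. Thus $\phi\mapsto\alpha\w[V]$ defines a homomorphism on $\Ok_{X,x}\phi$. Lemma~\ref{extend} gives $\mu\in\Hom(\F_x,\CH_{d,x})$ with $\mu\phi=h\alpha\w[V]\ne0$.
\end{proof}

Let $V\subset X$ be irreducible of dimension $j$. We say that $x\in V$ is a {\it good point} if $V$ is smooth at $x$ and $\Ss_{V,x}$ is free over $\Ok_{V,x}$, necessarily of rank $t_V$. Such points are dense in $V$. At a good point, with $\pp=\I_{V,x}$, we have
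\begin{equation}\label{socle}
\CH_{j,x}[\pp]\simeq\Omega^j_{V,x}\simeq\Ok_{V,x},\qquad\K_{k,x}[\pp]=0\quad\text{for } k>j.
\end{equation}
This follows from \eqref{emb}, applied to $X$ and to $V$, since a $\dbar$-closed $(j,0)$-current on a manifold is a holomorphic form.

\begin{prop}\label{global}
Assume that $X$ is Stein. The irreducible $V\subset X$ with $t_V>0$ form a locally finite family. For these $V$ there are global morphisms $\mu_V\colon\F\to(\CH_{\dim V})^{t_V}$, with support on $V$, such that $\cap_V\Ker\mu_V=0$.
\end{prop}

\begin{proof}
Fix $V$ of dimension $j$ with $t=t_V>0$ and a good point $x=x_V$, and let $\pp=\I_{V,x}$. By the Artin-Rees lemma, $\Ss_{V,x}\cap\pp^m\F_x=0$ for some $m$. Thus $\Ss_{V,x}$ is a submodule of $\G_x$, where $\G=\F/\I_V^m\F$. By \eqref{socle} and Lemma~\ref{extend}, the image of the restriction mapping
$$
\Hom(\G_x,\CH_{j,x})\to\Hom(\Ss_{V,x},\CH_{j,x})\simeq\Ok_{V,x}^t
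$$
has rank $t$. The sheaf $\Homs(\G,\CH_j)$ is coherent by Corollary~\ref{top}. By Cartan's Theorem~A it therefore has $t$ global sections whose restrictions to $\Ss_{V,x}$ are linearly independent over $\Ok_{V,x}$. Together they define a morphism $\mu_V\colon\F\to(\CH_j)^t$ that has support on $V$ and is injective on $\Ss_{V,x}$. It takes values in the coherent sheaf $\Homs(\Ok/\I_V^m,\CH_j)^t$, so its kernel is coherent.

By \eqref{socle}, each element of $\Hom(\F_x,\K_{j+1,x})$ vanishes on $\Ss_{V,x}$. Hence the components of $\mu_V$ are not exact at $x$, and $x\in\supp\D_j\F$. As $x$ could be any good point, $V\subset\supp\D_j\F$. This support is analytic, and it has dimension at most $j$ by \eqref{defK} and \eqref{dim}. Thus $V$ is one of its irreducible components, which proves the local finiteness.

It follows that $\N=\cap_V\Ker\mu_V$ is coherent. Assume that $\N\ne0$, and let $W$ be an irreducible component of its support. At a generic point of $W$, the stalk of $\N$ is nonzero and annihilated by a power of $\I_W$, and so $\N\cap\Ss_W$ is nonzero there. By coherence the support of $\N\cap\Ss_W$ is all of $W$. In particular $t_W>0$. But then $\mu_W$ is injective on $\Ss_W$ at $x_W$, so $\N\cap\Ss_W$ vanishes at that point. This is a contradiction.
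\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Assume that \eqref{kernel} holds. Let $V$ be irreducible of dimension $j$, let $x$ be a good point, and let $\pp=\I_{V,x}$. We get an injection
$$
\Ok_{V,x}^{t_V}\simeq\Ss_{V,x}\to\bigoplus_k\big(\CH_{k,x}[\pp]\big)^{\nu_k}.
$$
Localize at $\pp$. The terms with $k<j$ vanish by \eqref{dim}, those with $k>j$ vanish by \eqref{socle}, and the term with $k=j$ becomes a vector space of dimension $\nu_j$ over the quotient field of $\Ok_{V,x}$. Thus $t_V\le\nu_j$.

Conversely, assume that the inequalities hold. Take the $\mu_V$ from Proposition~\ref{global} and add zeros so that $\mu_V$ has $\nu_{\dim V}$ components. Let
$$
(\mu_{j1},\ldots,\mu_{j\nu_j})=\sum_{\dim V=j}\mu_V,
$$
where the sum is locally finite. If this tuple annihilates a germ $\phi$, then each $\mu_V\phi$ has support on the intersection of $V$ with the other varieties in the sum. This set has dimension less than $j$, so $\mu_V\phi=0$ by the dimension principle. Now \eqref{kernel} follows from the proposition.
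\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (ii)]
We first consider a stalk. Embed $(X,x)$ in $(\C^N,0)$ and let $K=\K^N_\bullet$. Any $\Ok_N$-linear mapping from $\Hom(\F_x,K)$ to $K$ takes values in $K[\I_X]$. By \eqref{emb} and \eqref{ambient} we may therefore work over $\Ok_N$.

For a finitely generated $\Ok_N$-module $M$, let $B(M)$ be the usual Hom complex with terms
$$
B_s(M)=\bigoplus_j\Hom\big(\Hom(M,K_j),K_{j+s}\big).
$$
Its cycles of degree $0$ are the morphisms of complexes $\Hom(M,K)\to K$. Evaluation gives a morphism $M\to B(M)$, with $M$ placed in degree $0$, and we claim that it is a quasi-isomorphism. By Proposition~\ref{smooth}, $K$ is a bounded injective resolution of $\Omega_0^N$, placed in degree $N$. Hence restriction from $B(\Ok_N)=\Hom(K,K)$ to $\Hom(\Omega^N_0,K)$ is a quasi-isomorphism. The homology of the latter complex is $\Hom(\Omega^N_0,\Omega^N_0)=\Ok_N$ in degree $0$, so the claim holds for free modules. The functor $B$ is exact since the $K_j$ are injective. The claim for general $M$ now follows from the five lemma, by induction over the length of a free resolution.

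Each element of $\Hom(M,K_j)$ is annihilated by an ideal whose zero set has dimension at most $j$. By the dimension principle, its image under any homomorphism into $K_{j+1}$ vanishes. Thus $B_1(M)=0$, and so $M$ is mapped isomorphically onto the cycles in $B_0(M)$. With $M=\F_x$ this is the statement for stalks.

\smallskip

Now let $\Lambda$ be a morphism over $U$. For each $y\in U$ there is a unique $\phi^y\in\F_y$ such that $\Lambda_y$ is evaluation at $\phi^y$. We must show that these germs form a section. Fix $x$ and let $\phi$ represent $\phi^x$. By Proposition~\ref{global}, applied in a Stein neighborhood of $x$, there are finitely many sections $\mu_\ell$ of $\Homs(\F,\K_\bullet)$ whose common kernel is zero near $x$. The equalities $\Lambda\mu_\ell=\mu_\ell\phi$ hold at $x$, and hence in a neighborhood. For $y$ close to $x$ we get $\mu_\ell(\phi^y-\phi)=0$ for all $\ell$, so $\phi^y$ is the germ of $\phi$ at $y$.
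\end{proof}

\section{The compact case}\label{compact}

We use Serre's theorem, \cite{Se}, in the following form. If $E$ is a holomorphic vector bundle over a Stein manifold $Y$ of dimension $N$, then $H_c^k(Y,\Omega^N(E^*))=0$ for $k<N$, and integration identifies $H^N_c(Y,\Omega^N(E^*))$ with the topological dual $\Ok(Y,E)'$. The passage from Stein sets to $X$ is the standard \v Cech argument, cf.\ \cite{RR}, \cite{RSW}.

\begin{proof}[Proof of Corollary~\ref{serre}]
Let $\Q_j=\Homs(\F,\PM_j)$; these are fine sheaves. Take local closed embeddings of $X$ in balls, such that the preimages $U_a$ of finitely many smaller balls $B_a$ cover $X$. Each intersection $U=U_{a_0}\cap\cdots\cap U_{a_k}$ is then a closed subspace of $Y=B_{a_0}\times\cdots\times B_{a_k}$. Since $\F$ extends to a Stein neighborhood of $\overline Y$, it has a finite locally free resolution $\Ok(E_\bullet)$ on $Y$. By \eqref{emb} and Proposition~\ref{smooth},
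$$
0\to\Q_j\to\PM^Y_j(E_0^*)\to\PM_j^Y(E_1^*)\to\cdots
$$
is an exact sequence of fine sheaves, so it stays exact on sections with compact support. By (P5) and Serre's theorem, the complex $\Gamma_c(Y,\PM^Y_\bullet(E_\ell^*))$ has homology only in degree $0$, where it is $\Ok(Y,E_\ell)'$. Moreover, $\Ok(Y,E_\bullet)\to\F(U)\to0$ is an exact sequence of Fr\'echet spaces, so its dual is exact. Hence $\Gamma_c(U,\Q_\bullet)$ has homology only in degree $0$, and
$$
\mu\mapsto\Big(\phi\mapsto\int\mu\phi\Big)
$$
identifies this homology with $\F(U)'$. Extension by zero corresponds to the transpose of restriction.

Consider the double complex
$$
\bigoplus_{a_0<\cdots<a_k}\Gamma_c(U_{a_0}\cap\cdots\cap U_{a_k},\Q_j).
$$
For fixed $j$ it is a resolution of $\Gamma(X,\Q_j)$, by a partition of unity. For fixed $k$ it is a resolution of the dual of the space $C^k$ of alternating \v Cech cochains of $\F$. Thus $\Gamma(X,\Q_\bullet)$ has the same homology as $(C^\bullet)'$. The Fr\'echet complex $C^\bullet$ has the finite-dimensional cohomology $H^\bullet(X,\F)$, so its differentials have closed range. The homology of $(C^\bullet)'$ is therefore dual to $H^\bullet(X,\F)$.
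\end{proof}

\section{Non-reduced spaces}\label{nonred}

Let now $X$ be any complex space of finite dimension, possibly with nilpotents and with components of different dimensions. For a local embedding $i_a\colon U_a\to Y_a\subset\C^{N_a}$, we take the right hand sides of \eqref{emb} as the definitions of $\PM^X_\bullet$ and $\K^X_\bullet$ over $U_a$.

On $U_a\cap U_b$ we also have the embedding $(i_a,i_b)$ in $Y_a\times Y_b$. By Proposition~\ref{proj}, with $M=\Ok_{X,x}$, the two projections induce $\Ok_X$-linear isomorphisms from the complex $\PM_\bullet$ defined by $(i_a,i_b)$ onto those defined by $i_a$ and $i_b$. They preserve $\K_\bullet$ in view of \eqref{dim}. The resulting transition mappings satisfy the cocycle condition, as one sees by pushing forward from $Y_a\times Y_b\times Y_c$. We thus obtain intrinsic complexes $\K^X_\bullet\subset\PM^X_\bullet$. By Theorem~\ref{conv} they are the previous ones when $X$ is reduced and of pure dimension.

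The proofs in Sections~\ref{proofs} and~\ref{compact} use the currents on $X$ only through \eqref{emb}. Hence Theorems~\ref{main} and~\ref{count} and Corollaries~\ref{top} and~\ref{serre} hold for every such $X$, with $n=\dim X$.

\end{document}
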